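\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\OU}{\Omega^U}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Chern numbers of almost complex torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hirzebruch's problem on Chern numbers for connected
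almost complex $2n$-manifolds with an effective action of an
$n$-torus having a fixed point. The coefficients $a_i$ of the
\emph{$\chi_y$-genus} of such a manifold are known to be positive.
We prove a converse: a complex bordism class contains such a
manifold as soon as every $a_i$ is at least a constant multiple of
$\chi^{(n-2)/(n-1)}$, where $\chi$ is the Euler number, whatever
its other Chern numbers are. This solves the problem up to taking
multiples, and determines all linear inequalities between the Chern
numbers of these manifolds. We also find a nonlinear inequality of
\emph{Kruskal--Katona} type, which shows that the exponent
$(n-2)/(n-1)$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}
A classical problem of Hirzebruch asks which sets of integers are
the Chern numbers of a connected manifold of a given geometric
type. Equivalently, one asks which classes in the complex bordism
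ring $\OU$ contain such a manifold. For almost complex manifolds of
dimension at least four there is no restriction, by a theorem of
Geiges~\cite{geig01}. The problem takes a combinatorial turn when
the manifold is required to carry an action of a torus of half its
dimension, since the Chern numbers are then determined by the
weights at finitely many fixed points.

Two extreme cases have received most attention. If only a
\emph{stably} complex structure has to be invariant, there is again
no restriction: every class of dimension greater than two contains
a quasitoric manifold, by the work of Buchstaber, Panov and
Ray~\cite{b-p-r07}. Smooth projective \emph{toric varieties}, on
the other hand, are very special. They generate $\OU$ as a
ring~\cite{bu-ra98}, but their Todd genus is one, and their
$\chi_y$-genus is the $h$-polynomial of a simple polytope. Its
coefficients are therefore unimodal.

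Between these two classes lie the \emph{almost complex torus
manifolds}. Masuda~\cite{masu99} and
Hattori--Masuda~\cite{ha-ma03} studied them by means of multi-fans,
and Masuda showed that in dimension four their Todd genus can be
any positive integer. Kustarev~\cite{kust09} found when a
quasitoric manifold belongs to this class. The result closest to
ours is due to Jang~\cite{jang23}: if we write
\[
  \chi_y(M)=\sum_{i=0}^n a_i(M)(-y)^i,
\]
then all $a_i(M)$ are positive for an almost complex torus manifold
of dimension~$2n$. This leaves open whether anything else survives
from the algebraic case, and which values the remaining Chern
numbers can take.

Our main result (Theorem~\ref{tmain}) is a converse to Jang's
theorem. For each $n\ge2$ there is a constant $C$ such that a class
$x\in\OU_{2n}$ with positive $a_i(x)$ contains an almost complex
torus manifold whenever
\[
  \min_i a_i(x)\ge C\,\bigl(a_0(x)+\dots+a_n(x)\bigr)^{\frac{n-2}{n-1}}.
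\]
No condition is placed on the other Chern numbers. In particular,
some positive multiple of a class contains such a manifold if and
only if all its $a_i$ are positive, and the only homogeneous linear
inequalities between the Chern numbers of these manifolds are the
consequences of $a_i\ge0$.

Positivity alone is not sufficient. In Section~\ref{sface} we prove
a new inequality (Theorem~\ref{tkk}), which is an equality for
$\CP^n$ and bounds the Todd genus polynomially in terms of
$a_1,\ldots,a_{n-1}$ when $n\ge3$. It implies that the exponent
above is optimal. We do not obtain an exact description of the
representable classes outside the stated range; for instance, our
construction says nothing about Todd genus one.

The manifolds are built in three steps. In Section~\ref{scanc} we
attach to a bordism class its \emph{defect}, the least number of
fixed points of negative sign in a stably complex representative,
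and show that adding this many projective spaces makes the class
representable. Here we use Kustarev's obstruction argument. In
Section~\ref{skern} we show that the defect is bounded on the
kernel of the $\chi_y$-genus; the use of projective bundles there
follows an idea of Kotschick~\cite{kots12}. The main new
construction is in Section~\ref{ssums}. It produces about $L^{n-1}$
positive fixed points of any two complementary indices at the cost
of only $O(L^{n-2})$ other fixed points. These steps are put
together in the last section.

\section{Unitary torus manifolds and their fixed points}
Throughout, $n\ge2$, \ $T$ is a compact torus of dimension $n$, and
$N=\Hom(S^1,T)\cong\Z^n$. Weights are elements of the dual lattice.
All manifolds are smooth and closed.

\begin{defi}
An \emph{almost complex torus manifold} is a connected
$2n$-dimensional manifold with an effective $T$-action having a
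fixed point, together with an invariant almost complex structure. A
class in $\OU_{2n}$ is \emph{representable} if it contains an
almost complex torus manifold.
\end{defi}

We also need an auxiliary class. By a \emph{unitary $T$-manifold}
we mean a $2n$-dimensional manifold $M$ with a locally standard
$T$-action (one locally modelled on the coordinatewise action on
$\C^n$) and an invariant complex structure $J$ on the bundle
$\tau M\oplus\R^{2k}$ for some $k$, where $T$ acts trivially on
$\R^{2k}$. It may be disconnected, and need not have fixed points.

In both cases the weights of the complex representation $\tau_pM$
at a fixed point $p$ form a basis of the weight lattice. We denote
the dual basis of $N$, regarded as an unordered set, by
$\sigma(p)$. The \emph{sign} $\eps(p)$ is $+1$ if $J$ induces the
standard orientation on the summand $\R^{2k}$ at $p$, and $-1$
otherwise. All signs of an almost complex manifold are positive.
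Adding a trivial plane with the opposite complex structure gives a
unitary $T$-manifold $-M$, with the opposite bordism class, the
same bases and the opposite signs.

Call $\xi\in N\otimes\R$ \emph{generic} if none of its coordinates
in any of the bases $\sigma(p)$ is zero. The \emph{index}
$\ind_\xi p$ is the number of weights at $p$ that are negative on
$\xi$, that is, the number of negative coordinates of $\xi$ in the
basis $\sigma(p)$. For $x\in\OU_{2n}$ we put
\[
  a(x)=\sum_{i=0}^n a_i(x)t^i:=\chi_{-t}(x),\qquad
  \chi(x):=\sum_{i=0}^n a_i(x).
\]
Then $a\colon\OU\to\Z[t]$ is a ring homomorphism, $a_i=a_{n-i}$,
the number $a_0$ is the Todd genus, and $\chi$ is the top Chern
number. The following formula is standard; it holds for any torus
action with isolated fixed points on a stably complex manifold.

\begin{theo}[{see~\cite{ha-ta72}, \cite{ha-ma03}}]\label{tfix}
For every generic $\xi$ we have
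\[
  a(M)=\sum_{p\in M^T}\eps(p)\,t^{\ind_\xi p}.
\]
\end{theo}

\begin{exam}\label{etoric}
A smooth projective toric variety is both an almost complex torus
manifold and a unitary $T$-manifold. Its bases $\sigma(p)$ are the
sets of primitive generators of the maximal cones of its fan. We
have $a(\CP^n)=1+t+\dots+t^n$, and every basis of $N$ occurs at a
fixed point of $\CP^n$ for a suitable action.

Since $a(\CP^1)^2-a(\CP^2)=t$, the image of $\OU_{2n}$ under $a$
contains all $t^j(1+t)^{n-2j}$. It therefore consists of all
integer polynomials with $a_i=a_{n-i}$.
\end{exam}

\begin{exam}\label{ecp}
Let $u_0,\ldots,u_n\in N$ be vectors any $n$ of which form a basis,
and let $\sum\eps_iu_i=0$ with $\eps_i=\pm1$. The vectors
$\eps_iu_i$ generate the fan of $\CP^n$. The Euler sequence gives
an equivariant isomorphism
$\tau\CP^n\oplus\C\cong L_0\oplus\dots\oplus L_n$, where $L_i$ is
the line bundle of the $i$th invariant divisor. At the fixed point
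$p_i$ not lying on this divisor, $L_i$ is the trivial summand, and
the other $L_l$ are the tangential weight spaces.

Replace $L_i$ by its conjugate whenever $\eps_i=-1$. We obtain a
unitary $T$-manifold with fixed points $p_0,\ldots,p_n$, for which
\[
  \sigma(p_i)=\{u_l\colon l\ne i\},\qquad \eps(p_i)=\eps_i.
\]
\end{exam}

\section{Faces and a Kruskal--Katona inequality}\label{sface}
In this section $M$ is an almost complex torus manifold. Let $\rho$
be a subset of one of the bases $\sigma(p)$, and let $H\subset T$
be the subtorus generated by $\rho$. Denote by $M_\rho$ the union
of those components of $M^H$ which contain a fixed point $p$ with
$\rho\subset\sigma(p)$. These components correspond to faces of the
torus graph of $M$ in the sense of~\cite{m-m-p07}.

\begin{lemm}\label{lface}
$M_\rho$ is an almost complex manifold of dimension $2(n-|\rho|)$,
and its $T$-fixed points are exactly those $q\in M^T$ for which
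$\rho\subset\sigma(q)$. For every generic $\xi$, the number
$a_i(M_\rho)$ counts those of them at which exactly $i$ of the
coordinates of $\xi$ corresponding to $\sigma(q)\setminus\rho$ are
negative.
\end{lemm}
\begin{proof}
Suppose $\rho\subset\sigma(p)$. The weights at $p$ dual to
$\sigma(p)\setminus\rho$ are trivial on $H$, and the others
restrict to the basis of weights of $H$ dual to $\rho$. The complex
$H$-module $\tau_qM$ is constant along a component of $M^H$. Hence
the weights at any fixed point $q$ in the component of $p$ restrict
to $H$ in the same way, which means that $\rho\subset\sigma(q)$.
The weights of $\tau_qM_\rho$ are those dual to
$\sigma(q)\setminus\rho$, so the last statement is
Theorem~\ref{tfix} for $M_\rho$.
\end{proof}

We write $m(\rho)=a_1(M_\rho)$ if $|\rho|=n-1$, and
$b(\eta)=a_1(M_\eta)$ if $|\eta|=n-2$. In the first case
$a_0(M_\rho)=a_1(M_\rho)$, so $M_\rho$ has exactly $2m(\rho)$ fixed
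points.

\begin{lemm}\label{lmb}
If $\eta\subset\rho$, where $|\eta|=n-2$ and $|\rho|=n-1$, then
$b(\eta)\ge m(\rho)$. Furthermore,
\begin{equation}\label{esums}
  \sum_\rho m(\rho)=\frac n2\,\chi(M),\qquad
  \sum_\eta b(\eta)=\sum_{i=0}^n i(n-i)\,a_i(M).
\end{equation}
\end{lemm}
\begin{proof}
Let $\rho=\eta\cup\{u\}$, and choose a generic $\xi$ close to $u$.
At each fixed point $q$ of $M_\rho$ the coordinate of $\xi$
corresponding to $u$ is positive. At exactly $m(\rho)$ of these
points the coordinate corresponding to the vector of
$\sigma(q)\setminus\rho$ is negative. By Lemma~\ref{lface}, each of
those contributes to $a_1(M_\eta)$.

The first identity counts the pairs $(q,\rho)$ with
$\rho\subset\sigma(q)$. For the second, fix a generic $\xi$. A
point $q$ of index $i$ contributes to $b(\eta)$ exactly when $\eta$
is obtained from $\sigma(q)$ by deleting one vector with a negative
coordinate and one with a positive coordinate. There are $i(n-i)$
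such choices.
\end{proof}

We use Lov\'asz's form of the Kruskal--Katona
theorem~\cite[Problem~13.31]{lova79}: if a family of $r$-element
sets has $\binom sr$ members, where $s\ge r$ is real, then at least
$\binom s{r-1}$ sets of size $r-1$ are contained in its members.

\begin{theo}\label{tkk}
Let $M$ be an almost complex torus manifold of dimension $2n\ge6$.
Define the real number $z\ge n-2$ by
\[
  \sum_{i=0}^n i(n-i)\,a_i(M)=\binom z{n-2}.
\]
Then
\[
  \frac n2\,\chi(M)\le\binom z{n-1}.
\]
In particular,
$\chi(M)\le C\,(a_1(M)+\dots+a_{n-1}(M))^{(n-1)/(n-2)}$ with $C$
depending only on~$n$.
\end{theo}
\begin{proof}
For $k\ge1$ put
\[
  \mathcal F_k=\{\rho\colon m(\rho)\ge k\},\qquad
  \mathcal G_k=\{\eta\colon b(\eta)\ge k\}.
\]
By Lemma~\ref{lmb}, every $(n-2)$-element subset of a member of
$\mathcal F_k$ lies in $\mathcal G_k$. Also,
$\sum_k|\mathcal F_k|=n\chi(M)/2$ and
$\sum_k|\mathcal G_k|=\binom z{n-2}$ by~\eqref{esums}. Since
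$\mathcal F_1$ is non-empty, the latter sum is positive and $z$ is
well defined.

If $\mathcal F_k$ is non-empty, write
$|\mathcal F_k|=\binom s{n-1}$ with $s\ge n-1$. Then
$\binom s{n-2}\le|\mathcal G_k|\le\binom z{n-2}$, whence $s\le z$
and
\[
  |\mathcal F_k|=\frac{s-n+2}{n-1}\binom s{n-2}
  \le\frac{z-n+2}{n-1}\,|\mathcal G_k|.
\]
Summing over $k$ gives the inequality. The last statement follows
because $\binom z{n-2}\ge\bigl(\frac z{n-2}\bigr)^{n-2}$ and
$\binom z{n-1}\le z^{n-1}$.
\end{proof}

\begin{exam}
For $\CP^n$ we have $z=n+1$, and equality holds. For $n=3$ the
theorem reads $3a_0\le8a_1^2-5a_1$. Thus no six-dimensional almost
complex torus manifold has $a=2+t+t^2+2t^3$, although all the
coefficients are positive.
\end{exam}

\section{Cancellation of negative fixed points}\label{scanc}
We now turn to constructions. The first lemma is standard
equivariant surgery; compare~\cite{darb15}.

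\begin{lemm}\label{lsurg}
Let $M$ be a non-empty unitary $T$-manifold. Without changing its
class in $\OU_{2n}$, or the bases and signs of the remaining fixed
points, one can
\begin{itemize}
\item[(a)] remove two fixed points $p,q$ with $\sigma(p)=\sigma(q)$
and $\eps(p)=-\eps(q)$;
\item[(b)] make $M$ connected.
\end{itemize}
\end{lemm}
\begin{proof}
We may assume $k\ge1$. Regard $J$ as a complex structure on
$\tau(M\times[0,1])\oplus\R^{2k-1}$.

(a) The points $p$ and $q$ have invariant neighbourhoods identified
with the unit disc $D(V)$ in the same complex representation $V$.
After an equivariant homotopy, $J$ is constant over these discs.
Attach the handle $D^1\times D(V)$ to $M\times\{1\}$ along them.
The direction of $D^1$ agrees with that of $[0,1]$ at one end and
is opposite to it at the other. Since the signs are opposite, the
two resulting complex structures on the trivial summand
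$\R\oplus\R^{2k-1}$ induce the same orientation. They can be joined
by a path, so $J$ extends over the handle. The new boundary
component is obtained by replacing the two discs by
$D^1\times S(V)$, where the action is locally standard and has no
fixed points.

(b) Every component contains a free orbit, with a neighbourhood
$T\times D^n$. Attach $D^1\times T\times D^n$ along two such
neighbourhoods in different components. Invariant stably complex
structures on $T\times D^n$ form two homotopy classes,
distinguished by orientation. Composing one attaching map with a
reflection of $D^n$ if necessary, we can extend $J$ over the
handle. As $S^{n-1}$ is connected, the number of components drops
by one.
\end{proof}

The next lemma was proved by Kustarev~\cite{kust09} for quasitoric
manifolds. His obstruction argument does not need the faces of the
orbit space to be contractible, and we give it in the form we use.

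\begin{lemm}\label{lkust}
If all fixed points of a unitary $T$-manifold $M$ are positive,
then $M$ has an invariant almost complex structure which induces
the given stably complex structure up to homotopy.
\end{lemm}
\begin{proof}
Denote by $\J(W)$ the space of complex structures on a real vector
space $W$. Adding the standard structure on $\R^{2k}$ embeds the
bundle with fibres $\J(\tau_xM)$ into the bundle with fibres
$\J(\tau_xM\oplus\R^{2k})$. We have to deform the equivariant
section $J$ of the larger bundle into the smaller one.

The orbit space is a manifold with corners. A triangulation
compatible with its faces gives $M$ an equivariant cell structure
with cells $T/H\times D^m$, where $H$ is a subtorus and
$m\le l:=\dim T/H$. Over such a cell
$\tau_xM\cong\R^{2l}\oplus W$ as an $H$-module, where $H$ acts
trivially on $\R^{2l}$ and $W^H=0$. Hence the obstruction to the
deformation over this cell lies in the $m$th relative homotopy set
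of the pair
\[
  \bigl(\J(\R^{2l+2k})\times\J(W)^H,\ \J(\R^{2l})\times\J(W)^H\bigr).
\]
We have $\J(\R^{2r})\simeq O(2r)/U(r)$, and for $r\ge1$ there is a
fibre bundle
\[
  O(2r)/U(r)\longrightarrow O(2r+2)/U(r+1)\longrightarrow S^{2r}.
\]
So for $l\ge1$ the pair is $(2l-1)$-connected, and the obstruction
vanishes because $m\le l\le2l-1$. For $l=0$ the cell is a fixed
point $p$, and we need $J$ to lie in the component of the standard
structure in $\J(\R^{2k})$. This is the condition $\eps(p)=1$.
Induction over the skeleta completes the proof.
\end{proof}

\begin{defi}
The \emph{defect} $\nu(x)$ of a class $x\in\OU_{2n}$ is the least
number of negative fixed points of a unitary $T$-manifold
representing~$x$.
\end{defi}

By a theorem of Buchstaber and Ray~\cite{bu-ra98}, the ring $\OU$
is generated by smooth projective toric varieties. Every class is
thus represented by a disjoint union of such varieties and their
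negatives, so the defect is finite. Taking disjoint unions also
gives
\begin{equation}\label{esubad}
  \nu(x+y)\le\nu(x)+\nu(y).
\end{equation}

\begin{prop}\label{pdef}
If $r\ge\nu(x)$ and $r\ge1$, then the class $x+r[\CP^n]$ is
representable.
\end{prop}
\begin{proof}
Take a representative of $x$ with $\nu(x)$ negative fixed points.
For each of them add a copy of $\CP^n$ having a fixed point with
the same basis, as in Example~\ref{etoric}, and cancel the two
points by Lemma~\ref{lsurg}~(a). Add $r-\nu(x)$ further copies of
$\CP^n$, and make the result connected. We get a connected unitary
$T$-manifold with at least $n$ fixed points, all positive. Now
apply Lemma~\ref{lkust}.
\end{proof}

\section{Projective bundles and the kernel of the genus}\label{skern}
Recall the theorem of Milnor and Novikov (see~\cite{ston68}). The
groups $\OU_{2k}$ are free abelian of finite rank, and their
elements are determined by Chern numbers. Any classes
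$g_k\in\OU_{2k}$, \ $k\ge1$, with $s_k(g_k)\ne0$ are polynomial
generators of $\OU\otimes\Q$; here $s_k$ is the characteristic
number given by the sum of the $k$th powers of the Chern roots.

For $k\ge3$ and $b\in\Z$, let $P_k(b)$ be the projectivisation of
the bundle $\mathcal O(b)\oplus\mathcal O^{k-2}$ over $\CP^2$. It
is a toric variety of complex dimension $k$ with $3(k-1)$ fixed
points. Set
\[
  g_k=[P_k(2)]-2[P_k(1)]+[P_k(0)].
\]

\begin{lemm}\label{lgk}
We have $a(g_k)=0$ and $s_k(g_k)\ne0$. Moreover, for every
$b\in\Z$,
\begin{equation}\label{ebg}
  b\,g_k=[P_k(b+1)]-[P_k(b)]-[P_k(1)]+[P_k(0)].
\end{equation}
\end{lemm}
\begin{proof}
The genus $a(P_k(b))=a(\CP^2)\,a(\CP^{k-2})$ does not depend on
$b$, so $a(g_k)=0$. The cohomology ring and the total Chern class
of $P_k(b)$ are
\[
  \Z[u,w]/\bigl(u^3,\ w^{k-2}(w+bu)\bigr),\qquad
  (1+u)^3(1+w+bu)(1+w)^{k-2}.
\]
The monomials $u^2w^{k-2}$, $uw^{k-1}$ and $w^k$ take the values
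$1$, $-b$ and $b^2$ on the fundamental class. Therefore every Chern
number of $P_k(b)$ is a polynomial in $b$ of degree at most two,
which implies~\eqref{ebg}. Finally, evaluating
$3u^k+(w+bu)^k+(k-2)w^k$ we find
\[
  s_k(P_k(b))=\Bigl(1-k+\binom k2+k-2\Bigr)b^2
  =\tfrac12(k-2)(k+1)\,b^2,
\]
so that $s_k(g_k)=(k-2)(k+1)\ne0$.
\end{proof}

For a polynomial $f$ we denote by $\|f\|$ the sum of the absolute
values of its coefficients.

\begin{prop}\label{pkern}
There is a constant $C_1$, depending only on $n$, such that
$\nu(x)\le C_1(1+\|a(x)\|)$ for all $x\in\OU_{2n}$.
\end{prop}
\begin{proof}
Let $K\subset\OU_{2n}$ be the kernel of $a$. We first show that
$\nu$ is bounded on $K$. By Lemma~\ref{lgk},
\[
  \OU\otimes\Q=\Q\bigl[[\CP^1],[\CP^2],g_3,g_4,\ldots\bigr].
\]
The monomials of degree $2n$ in the first two generators have
genera $(1+t)^{n-2j}(1+t+t^2)^j$. These are linearly independent,
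since they vanish to different orders at $t=-1$. Hence the
monomials of degree $2n$ containing some $g_k$ generate a subgroup
$K_0$ of finite index in~$K$.

Write such a monomial as $g_kh$, where $h$ is a signed sum of
classes of toric varieties. By~\eqref{ebg}, every multiple
$b\,g_kh$ is a signed sum of classes of toric varieties whose total
number of fixed points does not depend on $b$. So $\nu$ is bounded
on the multiples of each monomial. By~\eqref{esubad} it is bounded
on $K_0$, and then on each of the finitely many cosets of $K_0$
in~$K$.

The image of $a$ is free abelian, so
$\OU_{2n}=K\oplus\Z x_1\oplus\dots\oplus\Z x_r$ with linearly
independent $a(x_1),\ldots,a(x_r)$. If $x=\kappa+\sum c_ix_i$ with
$\kappa\in K$, then $\sum|c_i|$ is at most a constant times
$\|a(x)\|$, and
\[
  \nu(x)\le\nu(\kappa)+\sum_i|c_i|\max\{\nu(x_i),\nu(-x_i)\}.
  \qedhere
\]
\end{proof}

\section{Sums of projective spaces}\label{ssums}
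Proposition~\ref{pkern} bounds the defect linearly in terms of the
genus. We need a sublinear bound for classes with non-negative
$a_i$, and it comes from the following construction. The idea is to
use bases that lie close to a hyperplane, so that a vector
transverse to this hyperplane has a prescribed index in each of
them.

\begin{prop}\label{pgrid}
For all integers $0\le j\le n$ and $L\ge1$ there is a class
$x_{j,L}\in\OU_{2n}$ such that both numbers
\[
  \nu(x_{j,L})\quad\text{and}\quad
  \bigl\|a(x_{j,L})-L^{n-1}(t^j+t^{n-j})\bigr\|
\]
are at most $4(n-1)L^{n-2}$.
\end{prop}
\begin{proof}
Choose signs $\delta_1,\ldots,\delta_n$, exactly $j$ of which are
negative. Take a basis $f_1,\ldots,f_{n-1},e$ of $N$, and define
$f_n$ by the relation $\sum_{i=1}^n\delta_if_i=0$. Put
\[
  v_{i,c}=f_i+c\,\delta_ie,\qquad 1\le i\le n,\quad c\in\Z.
\]
Let $\mathcal H$ be the set of all $h\in\Z^n$ such that
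\[
  1\le h_1,\ldots,h_{n-1}\le L\quad\text{and}\quad
  s(h):=h_1+\dots+h_n=\pm1.
\]
Each value of $s(h)$ occurs $L^{n-1}$ times. For $h\in\mathcal H$
we have $\sum_i\delta_iv_{i,h_i}=s(h)e$, that is,
\begin{equation}\label{erel}
  e-s(h)\sum_{i=1}^n\delta_iv_{i,h_i}=0.
\end{equation}
Any $n-1$ of the vectors $v_{i,h_i}$ form a basis together with
$e$, because the same is true of the $f_i$. By~\eqref{erel}, the
$n$ vectors $v_{i,h_i}$ also form a basis.

Example~\ref{ecp}, applied to the relation~\eqref{erel}, gives a
unitary $T$-manifold $B_h$ with fixed points $p_h$ and
$q_{h,1},\ldots,q_{h,n}$, where
\begin{align*}
  \sigma(p_h)&=\{v_{1,h_1},\ldots,v_{n,h_n}\}, & \eps(p_h)&=1,\\
  \sigma(q_{h,i})&=\{e\}\cup\{v_{l,h_l}\colon l\ne i\}, &
  \eps(q_{h,i})&=-s(h)\delta_i.
\end{align*}
Let $x_{j,L}$ be the class of the disjoint union of all $B_h$, \
$h\in\mathcal H$.

Given $h$ and $i$, let $h'$ be obtained from $h$ by replacing $h_i$
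by $h_i-2s(h)$. Then $s(h')=-s(h)$, and the same operation takes
$h'$ back to $h$. If $h'\in\mathcal H$, then $q_{h,i}$ and
$q_{h',i}$ have the same basis and opposite signs, and we cancel
them by Lemma~\ref{lsurg}~(a). The condition $h'\in\mathcal H$ can
fail only when $i<n$ and either $s(h)=1$, $h_i\le2$, or $s(h)=-1$,
$h_i\ge L-1$. Hence at most $4(n-1)L^{n-2}$ of the points $q_{h,i}$
survive. All the $p_h$ are positive, so this proves the bound on
the defect.

Now choose a generic $\xi$ close to $e$. By~\eqref{erel}, the
coordinates of $e$ in the basis $\sigma(p_h)$ are
$s(h)\delta_1,\ldots,s(h)\delta_n$. Thus $p_h$ has index $j$ if
$s(h)=1$, and index $n-j$ if $s(h)=-1$. In Theorem~\ref{tfix} the
points $p_h$ contribute $L^{n-1}(t^j+t^{n-j})$, and each surviving
point $q_{h,i}$ contributes one monomial with coefficient $\pm1$.
\end{proof}

From now on we write $\alpha=(n-2)/(n-1)$.

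\begin{coro}\label{csub}
There is a constant $C_2$, depending only on $n$, such that
\[
  \nu(y)\le C_2\,(1+\chi(y))^\alpha
\]
for every $y\in\OU_{2n}$ with $a_0(y),\ldots,a_n(y)\ge0$.
\end{coro}
\begin{proof}
Put $R=(1+\chi(y))^\alpha\ge1$. All implied constants below depend
only on $n$. Let $m_j=a_j(y)$ for $j<n/2$, and let
$m_j=\lfloor a_j(y)/2\rfloor$ if $j=n/2$. Then
\[
  \Bigl\|a(y)-\sum_{j\le n/2}m_j(t^j+t^{n-j})\Bigr\|\le1.
\]
Set $L_j=\lfloor m_j^{1/(n-1)}\rfloor$. Since $m_j\le\chi(y)$, we
have
\[
  0\le m_j-L_j^{n-1}\le(n-1)(L_j+1)^{n-2}=O(R).
\]
Consider $y'=y-\sum_{j\le n/2}x_{j,L_j}$, where $x_{j,0}=0$. By
Proposition~\ref{pgrid}, $\nu(x_{j,L_j})=O(R)$ for every $j$, and
$\|a(y')\|=O(R)$. Then $\nu(y')=O(R)$ by Proposition~\ref{pkern},
and the result follows from~\eqref{esubad}.
\end{proof}

\section{Representable classes}

\begin{theo}\label{tmain}
For every $n\ge2$ there is a constant $C$ with the following
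property. If $x\in\OU_{2n}$ has positive $a_0(x),\ldots,a_n(x)$ and
\begin{equation}\label{erange}
  \min_i a_i(x)\ge C\,\chi(x)^{\frac{n-2}{n-1}},
\end{equation}
then $x$ contains an almost complex torus manifold. For $n\ge3$ the
statement becomes false, whatever the constant, if the exponent
in~\eqref{erange} is replaced by a smaller one.
\end{theo}
\begin{proof}
Take $C=C_2$. Put $r=\min_ia_i(x)\ge1$ and $y=x-r[\CP^n]$. Then all
$a_i(y)$ are non-negative and $1+\chi(y)\le\chi(x)$.
Corollary~\ref{csub} gives $\nu(y)\le C\chi(x)^\alpha\le r$. By
Proposition~\ref{pdef}, the class $x=y+r[\CP^n]$ is representable.

Now let $n\ge3$, \ $0\le\beta<\alpha$ and $C>0$. By
Example~\ref{etoric}, for every positive integer $A$ there is a
class $x$ with
\[
  a_0(x)=a_n(x)=A,\qquad
  a_1(x)=\dots=a_{n-1}(x)=\lceil C(3A)^\beta\rceil.
\]
For large $A$ we have $\chi(x)\le3A$ and
$\min_ia_i(x)\ge C\chi(x)^\beta$. If $x$ were representable,
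Theorem~\ref{tkk} would give $2A\le\chi(x)=O(A^{\beta/\alpha})$,
which is impossible for large~$A$.
\end{proof}

\begin{coro}\label{cmult}
The following conditions on $x\in\OU_{2n}$ are equivalent:
\begin{itemize}
\item[(a)] some positive multiple of $x$ is representable;
\item[(b)] all sufficiently large multiples of $x$ are
representable;
\item[(c)] $a_i(x)>0$ for $i=0,\ldots,n$.
\end{itemize}
\end{coro}
\begin{proof}
The implication (a)$\,\Rightarrow\,$(c) is Jang's
theorem~\cite{jang23} quoted in the introduction. If (c) holds,
then $mx$ satisfies~\eqref{erange} for all large $m$, because
$\alpha<1$. This gives~(b), which obviously implies~(a).
\end{proof}

In particular, the ratios of the numbers
$a_0,\ldots,a_{\lfloor n/2\rfloor}$ of an almost complex torus
manifold can be arbitrary positive rationals. No form of the
unimodality valid for projective toric varieties remains true.

\begin{coro}
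A real linear combination of Chern numbers is bounded below on
almost complex torus manifolds of dimension $2n$ if and only if it
is a combination of $a_0,\ldots,a_n$ with non-negative
coefficients.
\end{coro}
\begin{proof}
Non-negative combinations of the $a_i$ are non-negative on these
manifolds, by Theorem~\ref{tfix}. Conversely, suppose that a linear
function $\lambda$ on $\OU_{2n}\otimes\R$ is bounded below on
representable classes. Applying Corollary~\ref{cmult} to large
multiples, we see that $\lambda(x)\ge0$ for every rational class
$x$ with positive $a_i(x)$. Such classes are dense in the cone
$\{a_0\ge0,\ldots,a_n\ge0\}$, since it contains $[\CP^n]$ in its
interior. So $\lambda$ is non-negative on this cone, and the
statement follows from the Farkas lemma.
\end{proof}

\begin{rema}
The manifolds in Theorem~\ref{tmain} cannot in general be chosen
quasitoric. Indeed, let $M$ be a six-dimensional quasitoric
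manifold with an invariant almost complex structure. Its polytope
has $2a_0+2a_1$ vertices, and hence $a_0+a_1+2$ facets by Euler's
formula. The four-dimensional submanifold $F$ over each facet has
$a_1(F)\ge1$, and the sum of these numbers is $4a_1$
by~\eqref{esums}. Therefore
\[
  3a_1(M)\ge a_0(M)+2,
\]
whereas for general almost complex torus manifolds $a_1$ can be as
small as a constant times $\sqrt{a_0}$. Thus the corresponding
problem for quasitoric manifolds has a different answer, which we
have not determined.
\end{rema}

\end{document}
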